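\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Sym}{\mathrm{Sym}(n,\R)}
\newcommand{\GOE}{\mathrm{GOE}(n)}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tl}{\tilde\lambda}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Singular points of random spectrahedra via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breiding, Kozhasov and Lerario expressed the average number of singular points of a random three-dimensional spectrahedron, and of its symmetroid, through volumes of sets of symmetric matrices with a repeated eigenvalue. For the symmetroid they obtained the value $n(n-1)$. We give a short proof of these results. The relevant volume is the flux of a vector field through the walls of the chamber $\lambda_1<\dots<\lambda_n$. Because the Vandermonde polynomial is harmonic, the normalized flux equals its degree, and no random matrix integral has to be evaluated. We also recover the value $6-\frac{4}{\sqrt3}$ for quartic spectrahedra and the expected volume of a random spectrahedron, and we correct the formula for the expected volume of its boundary.
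\end{abstract}
\maketitle

\section{Introduction}
A \emph{spectrahedron} is the solution set of a linear matrix inequality, and so a feasible region of semidefinite programming. Its boundary lies on a determinantal hypersurface, the \emph{symmetroid}. In dimension three the symmetroid generically has finitely many singular points, and their number depends on the matrices. For quartics the possible numbers were determined by Degtyarev and Itenberg \cite{DI}.

Breiding, Kozhasov and Lerario \cite{RS} studied the average of this number. They reduced it to the volume of the set of symmetric matrices with a repeated eigenvalue. That volume is computed in their companion paper \cite{BKL}, by means of Mehta's integral and an explicit evaluation of the second moment of the characteristic polynomial of a GOE matrix. An equivalent identity is the case $k=1$ of a lemma of Feng, Tian and Wei on log-gases \cite[Lemma~1]{FTW}. Their proof uses Pfaffians and Hermite polynomials and treats even and odd $n$ separately.

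In this article these computations are replaced by one application of the divergence theorem. The argument also explains why the normalized volume is an integer, which was noted as a surprise in \cite{BKL}: it is the degree of the Vandermonde polynomial.

\subsection{The probabilistic model}
We use the model of \cite{RS}. Let $n\ge2$, and give $\Sym$, of dimension $N=\frac{n(n+1)}2$, the Frobenius inner product. A $\GOE$ matrix is a standard Gaussian vector in this Euclidean space. For independent $\GOE$ matrices $Q_1,\dots,Q_\ell$ put
\[
Q(y)=y_1Q_1+\dots+y_\ell Q_\ell,\qquad A(x)=x_0\one+\tfrac1{\sqrt{2n\ell}}\,Q(x_1,\dots,x_\ell).
\]
The random (spherical) spectrahedron and its symmetroid are
\[
\sS_{\ell,n}=\{x\in S^\ell\mid A(x)\succeq0\},\qquad \Sigma_{\ell,n}=\{x\in S^\ell\mid \det A(x)=0\}.
\]
A point of $\Sigma_{\ell,n}$ is \emph{singular} if the differential of $\det A(x)$ vanishes there. This is the usual algebro-geometric notion, since $Q_1$ almost surely has simple spectrum and the polynomial $\det A(x)$ is then squarefree. Let $\rho_n$ be the number of singular points of $\Sigma_{3,n}$, and let $\sigma_n$ be the number of those that lie on $\partial\sS_{3,n}$.

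\subsection{Main results}
Write $\lambda_1(Q)\le\dots\le\lambda_n(Q)$ for the eigenvalues of $Q$. In the unit sphere $S^{N-1}\subset\Sym$ consider the sets
\[
\Delta_k=\{Q\in S^{N-1}\mid \lambda_k(Q)=\lambda_{k+1}(Q)\},\qquad \Delta=\Delta_1\cup\dots\cup\Delta_{n-1}.
\]
They have dimension $N-3$, and $|\cdot|_\rel$ denotes their volume divided by $|S^{N-3}|$. Our main purpose is a simple proof of the following theorem, which is \cite[Theorem 1.3 and Corollary 1.4]{RS} together with \cite[Theorem 1.1]{BKL}.

\begin{thm}[The average number of singular points]\label{main}
For every $n\ge 2$:
\begin{enumerate}
\item $\E\,\sigma_n=2|\Delta_1|_\rel$ and $\E\,\rho_n=2|\Delta|_\rel$.
\item $|\Delta|_\rel=\binom n2$, and therefore $\E\,\rho_n=n(n-1)$.
\end{enumerate}
\end{thm}

For (1) we follow \cite{RS} in matching singular points with repeated eigenvalues and applying integral geometry, but we need no transversality theorem. For (2) we use the Jacobian of the spectral decomposition, as does \cite{BKL}, and the classical fact that the Vandermonde polynomial is harmonic. This fact underlies the theory of non-colliding diffusions \cite{Grabiner}, where $\binom n2$ appears as the decay rate of the survival probability in a harmonic potential \cite{BW}. The step that we have not found in the literature is to read $|\Delta|$ as a flux.

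Once the total in (2) is known, the quartic case \cite[Proposition 1.5]{RS} comes down to integrating a polynomial in one variable.

\begin{prop}[Quartic spectrahedra]\label{quartic}
$\E\,\sigma_4=6-\frac4{\sqrt3}$ and $\E\,\rho_4=12$.
\end{prop}

For completeness we also treat the two volume theorems of \cite{RS}; they are independent of Theorem~\ref{main}. Put $|\sS_{\ell,n}|_\rel=|\sS_{\ell,n}|/|S^\ell|$ and $|\partial\sS_{\ell,n}|_\rel=|\partial\sS_{\ell,n}|/|S^{\ell-1}|$, and let $\tl=\lambda_1(Q)/\sqrt{2n}$ for $Q\sim\GOE$.

\begin{thm}[Expected volumes]\label{volumes}
Let $F_\ell$ be the distribution function of Student's law with $\ell$ degrees of freedom, let $\Phi$ be the standard normal distribution function, and let
\[
f_{\ell,n}(s)=\Big(1+\frac{s^2}{\ell}\Big)^{-\ell/2}\;\E_{w\sim\chi^2_{\ell-1}}\sqrt{1+\frac{s^2}\ell+\frac w{2n\ell}}.
\]
Then, with absolute implied constants,
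\begin{enumerate}
\item $\E\,|\sS_{\ell,n}|_\rel=\E\,F_\ell(\tl)=\Phi(-1)+\mathcal O(\ell^{-1})+\mathcal O(n^{-2/3})$,
\item $\E\,|\partial\sS_{\ell,n}|_\rel=\E\,f_{\ell,n}(\tl)=(1+\frac1\ell)^{-(\ell-1)/2}+\mathcal O(n^{-2/3})$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.1]{RS}, and our proof condenses the one given there. Part (2) corrects \cite[Theorem 1.2]{RS}, where the exponent $-\ell/2$ in $f_{\ell,n}$ is replaced by $-1$, so that the limit for $\ell,n\to\infty$ comes out as $1$ instead of $e^{-1/2}$. The proof there takes the first coordinate of a uniform point of $S^\ell$ to be uniformly distributed, which is true only for $\ell=2$. As a check, for $\ell=1$ the boundary consists of two points and so has relative volume $1$. This agrees with (2), whereas the exponent $-1$ gives a smaller value.

\subsection{Notation}
The volume $|X|$ is the Hausdorff measure of the appropriate dimension, and integrals over submanifolds are taken with respect to it. For a vector or a matrix $z$ we write $\gamma(z)=e^{-\|z\|^2/2}$. The Vandermonde polynomial is
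\[
V(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i).
\]
At the poles $x=(\pm1,0,\dots,0)$ we have $A(x)=\pm\one$. Every other point of $S^\ell$ is uniquely of the form $x=(t,y)/\sqrt{1+t^2}$ with $t\in\R$ and $y\in S^{\ell-1}$, and then
\begin{equation}\label{coords}
A(x)\ \text{ is a positive multiple of }\ t\one+\tfrac1{\sqrt{2n\ell}}\,Q(y).
\end{equation}

\subsection{Organization of the article}
Section~\ref{sec:tools} recalls two classical integration formulas. Theorem~\ref{main} is proved in Section~\ref{sec:nodes}, Proposition~\ref{quartic} in Section~\ref{sec:quartic}, and Theorem~\ref{volumes} in Section~\ref{sec:volumes}.

\section{Two integration formulas}\label{sec:tools}
The first is Poincar\'e's formula of integral geometry; see \cite[3.2.48]{Federer} or \cite{Howard}. Let $X\subset S^{N-1}$ be a finite union of smooth submanifolds of dimension at most $N-3$, and let $L\subset\R^N$ be a uniformly distributed three-dimensional linear subspace. Then
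\begin{equation}\label{poincare}
\E\,\#(L\cap X)=2\,\frac{|X|}{|S^{N-3}|},
\end{equation}
where $|X|$ is the $(N-3)$-dimensional volume. In particular, if $\dim X<N-3$, then $L$ almost surely misses $X$.

The second is the passage from matrices to eigenvalues. The cone $\{\lambda_1\le\dots\le\lambda_n\}\subset\R^n$ is partitioned into \emph{faces}, according to which of the inequalities are equalities. The face with no equality is the open \emph{chamber} $C$. The face whose only equality is $\lambda_k=\lambda_{k+1}$ is the \emph{wall} $W_k$. For a face $W$, let $M_W\subset\Sym$ be the cone of matrices whose ordered spectrum lies in $W$. If $m_1,\dots,m_r$ are the multiplicities on $W$, then every $\diag(\lambda)$ with $\lambda\in W$ has the stabilizer $H_W=O(m_1)\times\dots\times O(m_r)$ in $O(n)$. All these groups carry the Frobenius metric.

\begin{lemma}\label{jacobian}
The set $M_W$ is a smooth submanifold of codimension $n-r+\dim H_W$, and
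\[
\int_{M_W}\gamma=\frac{|O(n)|}{|H_W|}\int_W J_W\,\gamma,\qquad\text{where}\quad J_W(\lambda)=\prod_{i<j,\ \lambda_i\ne\lambda_j}(\lambda_j-\lambda_i).
\]
\end{lemma}
\begin{proof}
The map $O(n)/H_W\times W\to M_W$, $(gH_W,\lambda)\mapsto g\diag(\lambda)g^T$, is a homeomorphism, by the spectral theorem, the compactness of $O(n)$ and the continuity of eigenvalues. By equivariance it suffices to compute its differential at $g=\one$. The tangent space of $W$ is mapped isometrically into the diagonal matrices. The tangent space of $O(n)/H_W$ has the orthogonal basis $E_{ij}-E_{ji}$, where $i<j$ and $\lambda_i\ne\lambda_j$, and
\[
E_{ij}-E_{ji}\longmapsto(\lambda_j-\lambda_i)(E_{ij}+E_{ji}).
\]
These images are orthogonal to each other and to the diagonal matrices. So the map is an embedding with Jacobian $J_W$, and $\dim M_W=\binom n2-\dim H_W+r$.
\end{proof}

We have $\dim H_W=\sum_i\binom{m_i}2\ge n-r$. Hence $M_{W_k}$ has codimension $2$, while $M_W$ has codimension at least $4$ for every face $W$ with two or more equalities. Consequently
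\begin{equation}\label{sum}
|\Delta_k|=|M_{W_k}\cap S^{N-1}|\qquad\text{and}\qquad|\Delta|=|\Delta_1|+\dots+|\Delta_{n-1}|.
\end{equation}

\section{The average number of singular points}\label{sec:nodes}
In this section we prove Theorem~\ref{main}.

\subsection{Proof of Theorem \ref{main} (1)}
A point $x\in\Sigma_{3,n}$ is singular if and only if $\dim\ker A(x)\ge2$. Indeed, in that case all $(n-1)$-minors of $A(x)$ vanish, and with them the differential of the determinant. Otherwise $\partial_{x_0}\det A(x)$ is the product of the $n-1$ nonzero eigenvalues of $A(x)$.

By \eqref{coords}, the singular points therefore correspond bijectively to the pairs $(y,\mu)$ in which $y\in S^2$ and $\mu=-\sqrt{6n}\,t$ is a repeated eigenvalue of $Q(y)$. Such a point lies on $\partial\sS_{3,n}$ exactly when $\mu=\lambda_1(Q(y))$.

The space $L=\mathrm{span}\{Q_1,Q_2,Q_3\}$ is almost surely three-dimensional and is uniformly distributed, and $y\mapsto Q(y)/\|Q(y)\|$ identifies $S^2$ with $L\cap S^{N-1}$. Matrices with two distinct repeated eigenvalues have codimension at least $4$, so by \eqref{poincare} almost surely none of them lies in $L$. Thus
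\[
\sigma_n=\#(L\cap\Delta_1)\quad\text{and}\quad\rho_n=\#(L\cap\Delta)
\]
almost surely, and \eqref{poincare} gives both expectations.\qed

\subsection{Proof of Theorem \ref{main} (2)}
We first write $|\Delta_k|$ as a flux. Since $V=(\lambda_{k+1}-\lambda_k)J_{W_k}$, on the wall $W_k$ we have
\[
\nabla V=J_{W_k}\,(e_{k+1}-e_k).
\]
So $\nabla V$ is normal to the wall, points into $C$, and has length $\sqrt2\,J_{W_k}$.

The group $H_C=O(1)^n$ has $2^n$ elements. The group $H_{W_k}\cong O(2)\times O(1)^{n-2}$ consists of $2^{n-1}$ circles of length $2\pi\sqrt2$. With $\kappa=2^{-n}|O(n)|$, Lemma~\ref{jacobian} therefore reads
\[
\int_{M_C}\gamma=\kappa\int_CV\gamma,\qquad\int_{M_{W_k}}\gamma=\frac{\kappa}{2\pi}\int_{W_k}\|\nabla V\|\,\gamma .
\]
The first of these integrals equals $(2\pi)^{N/2}$. The second equals $(2\pi)^{(N-2)/2}\,|\Delta_k|_\rel$, as one sees by comparing the cone $M_{W_k}$ with $\R^{N-2}$ in polar coordinates. On dividing, all constants cancel:
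\begin{equation}\label{wall}
|\Delta_k|_\rel=\frac{\int_{W_k}\|\nabla V\|\,\gamma}{\int_CV\gamma}.
\end{equation}

Now we compute the total flux. The Laplacian $\nabla^2V$ is an antisymmetric polynomial, hence divisible by $V$. Its degree is smaller than that of $V$, so $\nabla^2V=0$. As $V$ is homogeneous of degree $\binom n2$, Euler's identity gives
\[
\operatorname{div}(\gamma\nabla V)=\big(\nabla^2V-\langle\lambda,\nabla V\rangle\big)\gamma=-\binom n2V\gamma.
\]
The field $\gamma\nabla V$ is smooth and decays rapidly, so the divergence theorem applies on the polyhedral cone $C$. It yields
\[
\sum_{k=1}^{n-1}\int_{W_k}\|\nabla V\|\,\gamma=\binom n2\int_CV\gamma .
\]
By \eqref{sum} and \eqref{wall}, this says that $|\Delta|_\rel=\binom n2$.\qed

\begin{rem}
The same method confirms the expectation in \cite{RS} that $\E\,\sigma_n/\E\,\rho_n\to0$. The field $\gamma\,(\partial_1V)\,e_1$ has flux through $W_1$ only, and the divergence theorem gives
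\[
\frac12\int_{W_1}\|\nabla V\|\,\gamma=\int_C(\lambda_1\partial_1V-\partial_1^2V)\,\gamma\le\int_C\lambda_1(\partial_1V)\,\gamma=\int_C(\lambda_1^2-1)\,V\gamma .
\]
Here we used that $\partial_1^2V\ge0$ on $C$ and that $V=0$ on $\partial C$. The density of the ordered $\GOE$ spectrum is proportional to $V\gamma$. So \eqref{wall} gives $\E\,\sigma_n\le4\,\E\,\lambda_1^2$, which is $\mathcal O(n)$ by \eqref{edge} below.
\end{rem}

\section{Quartic spectrahedra}\label{sec:quartic}
In this section we prove Proposition~\ref{quartic}. Theorem~\ref{main} gives $\E\,\rho_4=12$. By \eqref{wall}, the ratio $\E\,\sigma_4/\E\,\rho_4$ is the share of $W_1$ in the integral of $\|\nabla V\|\,\gamma$ over $W_1\cup W_2\cup W_3$.

Permutations of the coordinates preserve this integrand. We use them to move the three walls into the half-hyperplane
\[
\lambda=(m+p,\ m+p,\ m-p-q,\ m-p+q),\qquad m,p\in\R,\quad q>0,
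\]
which they then partition up to a null set. The wall $W_1$ is the part where $2p<-q$. In these coordinates
\[
\|\nabla V\|=2\sqrt2\,q\,(4p^2-q^2)^2,\qquad\|\lambda\|^2=4m^2+4p^2+2q^2.
\]
Put $2p=R\cos\theta$ and $\sqrt2\,q=R\sin\theta$, and let $c=\cos\theta\in(-1,1)$. The measure $\|\nabla V\|\,\gamma\,\d m\,\d p\,\d q$ becomes the product of a measure in $(m,R)$ and of $(3c^2-1)^2\,\d c$, and $W_1$ is given by $c<-1/\sqrt3$. Therefore
\[
\E\,\sigma_4=12\;\frac{\int_{-1}^{-1/\sqrt3}(3c^2-1)^2\,\d c}{\int_{-1}^1(3c^2-1)^2\,\d c}=12\;\frac{\frac45-\frac8{15\sqrt3}}{\frac85}=6-\frac4{\sqrt3}.
\]
This proves the proposition.\qed

\section{Expected volume of the spectrahedron and of its boundary}\label{sec:volumes}
In this section we prove Theorem~\ref{volumes}. As in \cite{RS}, the asymptotics rest on a bound of Ledoux and Rider \cite[Corollary 3 and the display following it]{LR}. In our normalization it states that, for each fixed $p\ge1$,
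\begin{equation}\label{edge}
\E\,|\tl+1|^p=\mathcal O(n^{-2p/3}).
\end{equation}
By \eqref{coords}, away from the poles $\sS_{\ell,n}$ is the region $t\ge g(y)$ above the graph of the Lipschitz function
\[
g(y)=-\lambda_1(Q(y))/\sqrt{2n\ell},\qquad y\in S^{\ell-1}.
\]
For each fixed $y$ we have $Q(y)\sim\GOE$, so $g(y)$ has the law of $-\tl/\sqrt\ell$.

\subsection{Proof of Theorem \ref{volumes} (1)}
Take a uniform point of $S^\ell$ by normalizing a standard Gaussian vector. Then $\sqrt\ell\,t$ has Student's law, which is symmetric, and is independent of $y$. Fubini's theorem gives $\E\,|\sS_{\ell,n}|_\rel=\E\,F_\ell(\tl)$.

Next, $F_\ell(s)=\E\,\Phi(s\sqrt Y)$, where $Y\sim\chi^2_\ell/\ell$ has mean $1$ and variance $2/\ell$. Hence $F_\ell$ is $1$-Lipschitz, and \eqref{edge} gives $\E\,F_\ell(\tl)=F_\ell(-1)+\mathcal O(n^{-2/3})$. The function $z\mapsto\Phi(-\sqrt z)$ is bounded and is smooth near $1$, so on $[0,\infty)$ it differs from its tangent line at $1$ by $\mathcal O((z-1)^2)$. Thus $F_\ell(-1)=\Phi(-1)+\mathcal O(\ell^{-1})$.\qed

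\subsection{Proof of Theorem \ref{volumes} (2)}
The round metric of $S^\ell$ is $(1+t^2)^{-2}\,\d t^2+(1+t^2)^{-1}\,\d y^2$. The area of the graph of $g$ is therefore
\[
|\partial\sS_{\ell,n}|=\int_{S^{\ell-1}}(1+g^2)^{-\ell/2}\sqrt{1+g^2+\|\nabla g\|^2}\;\d y.
\]
Fix $y$. Almost surely $\lambda_1(Q(y))$ is simple, with a unit eigenvector $u$. (So by Fubini's theorem the singular points, which \cite{RS} removes from the boundary, carry no area.) For $v\perp y$, first-order perturbation theory gives $\partial_vg=-u^TQ(v)u/\sqrt{2n\ell}$. As $v$ runs through an orthonormal basis of $y^\perp$, the $Q(v)$ are $\GOE$ matrices, independent of each other and of $Q(y)$. Given $Q(y)$, the numbers $u^TQ(v)u$ are thus independent standard normal variables. Hence $\|\nabla g\|^2=w/(2n\ell)$ with $w\sim\chi^2_{\ell-1}$ independent of $g(y)$. Taking expectations under the integral gives $\E\,|\partial\sS_{\ell,n}|_\rel=\E\,f_{\ell,n}(\tl)$.

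Finally, let $h(s)=(1+s^2/\ell)^{-(\ell-1)/2}$. Since $\sqrt{a+b}-\sqrt a\le b/2$ for $a\ge1$ and $b\ge0$, we have $0\le f_{\ell,n}-h\le\frac1{4n}$. Bernoulli's inequality gives $|h'(s)|\le|s|/(1+s^2/2)\le1$. By \eqref{edge} we conclude that $\E\,f_{\ell,n}(\tl)=h(-1)+\mathcal O(n^{-2/3})$.\qed

\end{document}
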